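\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{\mathrm{Li}_2}
\begin{document}
\title{Coulomb Charging at Large Conductance to Next-to-Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We calculate the effective charging energy of a metallic island attached to a lead by a tunnel junction of large dimensionless conductance $g$. At finite temperature, the complete $1/g$ correction to the amplitude of the Coulomb oscillations is obtained in closed form for any fixed $\beta E_c$. At zero temperature, we combine this result with a three-loop calculation and with the scaling solution proposed by Lukyanov and Zamolodchikov. This determines the prefactor of $e^{-g/2}$ through relative order $1/g^2$, one order beyond the best previous result.
\end{abstract}
\maketitle

The charge on a small metallic island is quantized only as long as the island is well isolated from its leads\cite{gra92}. The loss of quantization is studied most directly in the single electron box\cite{laf91}. The box is characterized by its charging energy $E_c$, the gate charge $n_{\rm ex}$, and the junction conductance $g=R_K/R_t$, often denoted $\alpha_t$. The strength of the Coulomb blockade is measured by the effective charging energy $E_c^*=-(2\beta)^{-1}\partial^2\ln Z/\partial n_{\rm ex}^2$ at $n_{\rm ex}=0$, where $Z$ is the partition function. For weak tunneling this quantity is known to third order in $g$\cite{goe98}.

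For strong tunneling, the zero temperature value of $E_c^*$ is proportional to $e^{-g/2}$, with a prefactor that was long disputed\cite{pan91,wan96,hof97}. Wang and Grabert\cite{wan96} summed a gas of phase slips of arbitrary width and obtained $E_c^*/E_c=2g^3e^{-g/2}[1+{\cal O}(\ln g/g)]$. Beloborodov, Andreev, and Larkin\cite{bel03} evaluated the two-loop correction to one phase slip with logarithmic accuracy and estimated a prefactor $g^4$.

Lukyanov and Zamolodchikov\cite{luk04} then proposed an exact solution of the scaling limit, which Lukyanov\cite{luk07} extended to all gate charges. It contains two nonuniversal parameters, an energy $E^*$ and a number $L$, which must be calculated from the microscopic action. A two-loop calculation of $E^*$ and a Gaussian calculation of $L$ gave, at $T=0$,
\begin{equation}
\frac{E_c^*}{E_c}=g^2e^{-g/2}\Big[1-\frac{3\pi^2}{4g}+{\cal O}(g^{-2})\Big]
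\big[g-5\ln g-5\gamma-\ln2+o(1)\big],
\label{old}
\end{equation}
where $\gamma$ is Euler's constant. Lukyanov and Werner\cite{luk06} tested this formula and the scaling functions by Monte Carlo simulation. To our knowledge (\ref{old}) is the most accurate result available. It fixes the prefactor through relative order $1/g$. The expansion becomes accurate only slowly, and its last factor is negative even at $g=17$.

Here we obtain the next order in full. This requires the three-loop energy in an auxiliary field, Eq.~(\ref{mag}), and the complete two-loop weight of a phase slip, Eq.~(\ref{z1}). Both are derived from the path integral alone. To reach $T=0$, Eq.~(\ref{main}), we use the scaling solution on which (\ref{old}) also rests. The strategy of matching to that solution is taken from Refs.~\onlinecite{luk04,luk07}. All expansions are asymptotic loop expansions, and error terms are stated up to powers of logarithms.

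In terms of $x=2\pi\tau/\beta$, the partition function is\cite{amb82} $Z=\sum_ke^{ik\theta}Z_k$ with $\theta=2\pi n_{\rm ex}$. Here $Z_k$ is the integral of $e^{-S_0-S_t}$ over phases with $\varphi(x+2\pi)=\varphi(x)+2\pi k$, and
\[
S_0=\epsilon\int\frac{dx}{2\pi}\,\varphi'^2,\qquad
S_t=\frac g2\iint\frac{dx\,dx'}{(2\pi)^2}J(x-x')\{1-\cos[\varphi(x)-\varphi(x')]\}
=\frac g2\sum_n|n||u_n|^2 .
\]
We have set $\epsilon=\pi^2/\beta E_c$, $J(x)=1/[2\sin^2(x/2)]$, and $e^{i\varphi}=\sum_nu_ne^{inx}$. We abbreviate $\zeta_n=\zeta(n)$.

We take two statements from Refs.~\onlinecite{luk04,luk07,luk06}. They were proposed there on grounds of integrability and checked analytically and numerically, but not proved. First, if $-2H\sqrt g\int d\tau\cos\varphi$ is added to the action, the field dependent part of the ground state energy at $\theta=0$ is, in the scaling limit,
\begin{equation}
{\cal E}(H)=-E^*\int_0^\infty\frac{dr}{r}\Big[\sqrt{e^r+r(H/E^*)^2}-e^{r/2}\Big].
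\label{lz1}
\end{equation}
Second, for $H=0$, $\beta E_c\gg1$, and $\kappa=\beta E^*$, one has, up to a factor independent of $\theta$,
\begin{equation}
Z=e^{L\kappa\cos\theta}\,\frac{(2e^\gamma\kappa^2)^{\kappa\cos\theta}}{\Gamma(1+2\kappa\cos\theta)}\,
(\Psi_+\Psi_-'-\Psi_-\Psi_+'),\qquad
\Psi_\pm''(y)=\kappa^2[\exp(e^y)-\sin^2\theta]\Psi_\pm(y).
\label{lz2}
\end{equation}
The solution $\Psi_+$ decays for $y\to\infty$ with a $\theta$ independent normalization. The solution $\Psi_-$ tends to $e^{y\kappa\cos\theta}$ for $y\to-\infty$ when $\cos\theta>0$, and is continued analytically otherwise. With these conventions\cite{luk06}
\begin{equation}
E_c^*=2\pi^2E^*L\qquad(T=0).
\label{lz3}
\end{equation}
We therefore need the $1/g$ term of $L$ and the coefficient $A_2$ in
\begin{equation}
E^*=\frac{g^2E_c}{2\pi^2}\exp\Big[-\frac g2-\frac{A_1}{g}-\frac{A_2}{g^2}+{\cal O}(g^{-3})\Big].
\label{estar}
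\end{equation}

We begin with $E^*$ and calculate $m=\langle\cos\varphi\rangle$ at $T=0$. Frequencies are measured in units of $\omega_c=gE_c/\pi$, and $h=4\pi H/(\sqrt g\,\omega_c)$. The action becomes
\[
S=\frac g{4\pi}\int d\tau\Big\{\dot\varphi^2-2h\cos\varphi
+\int d\tau'\,\frac{1-\cos[\varphi(\tau)-\varphi(\tau')]}{\pi(\tau-\tau')^2}\Big\}.
\]
The propagator is $(2\pi/g)\,d(|\omega|)$ with $d(\omega)=1/(\omega^2+\omega+h)$. All nonlocal vertices follow from $\int d\tau\,(1-\cos\omega\tau)/\pi\tau^2=|\omega|$. For positive $\omega_i$, integration of $\prod_i(1-\cos\omega_i\tau)$ against $1/\pi\tau^2$ gives $\omega_{\min}$ for two factors. For three factors it gives $\omega_{\min}+\frac12(\sum_i\omega_i-2\omega_{\max})_+$, where $(\cdot)_+$ is the positive part. For four frequencies of zero sum, $\prod_i(1-e^{i\omega_i\tau})$ gives $4\min|\omega_i|$ if exactly two are positive, and zero otherwise.

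Write the energy as $(\omega_c/2\pi)(-gh+e_1+e_2/g+e_3/g^2+\dots)$, so that
\[
m=1-g^{-1}\partial_h(e_1+e_2/g+e_3/g^2+\dots).
\]
Wick's theorem gives $\partial_he_1=\int d_1$, $e_2=-\int d_1d_2(\omega_{\min}+h/2)$, and
\begin{align}
e_3={}&\frac23\int d_1d_2d_3\Big[\omega_{\min}+\frac h4+\frac12\Big(\sum_i\omega_i-2\omega_{\max}\Big)_+\Big]
-2\int d_1^2\,s(\omega_1)^2\nonumber\\
&-\frac12\int d_1d_2d_3d_4\Big(\omega_{\min}+\frac h2\Big)^2\delta(\omega_1+\omega_2-\omega_3-\omega_4)
-\frac{h^2}6\int d_1d_2d_3d_4\,\delta(\omega_1+\omega_2+\omega_3-\omega_4).
\label{e3}
\end{align}
Here $d_i=d(\omega_i)$, every $\omega_i$ is integrated over $(0,\infty)$, and $s(\omega)=\int d_1[\min(\omega,\omega_1)+h/2]$. The first term is the sextic vertex, and the second is the chain of two quartic vertices. The last two terms come from two quartic vertices joined by four lines, for which there are six and eight choices of frequency signs, respectively.

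Only the terms linear in $h$ survive in the scaling limit. Their coefficients are polynomials in $\ell=\ln(1/h)$, and we denote such a coefficient by an arrow. Put $b=\sqrt{1-4h}$ and $\omega=b(y-y_0)$ with $y_0=(1-b)/2b=h+{\cal O}(h^2)$. Then $d=\rho/b^2$ with $\rho=1/[y(1+y)]$. We also need
\begin{gather*}
q=\int_y^\infty\!\rho=\ln(1+1/y),\qquad
\sigma=\int_0^y\! q=(1+y)\ln(1+y)-y\ln y,\\
\Theta=\int_y^\infty\!\rho^2=\frac1y+\frac1{1+y}-2q .
\end{gather*}
For $n\ge2$, up to ${\cal O}(h^2)$,
\[
\int d_1\cdots d_n\,\omega_{\min}=b^{1-n}\int_{y_0}^\infty q^n\,dy
=b^{1-n}\,n!\Big[\zeta_n-h\sum_{j=0}^n\frac{\ell^j}{j!}\Big].
\]
Together with $\int d_1=\ell+{\cal O}(h)$, this gives
\begin{equation}
e_2\to\tfrac12\ell^2+2\ell+2-4\zeta_2,\qquad
\frac23\int d_1d_2d_3\Big(\omega_{\min}+\frac h4\Big)\to16\zeta_3-\tfrac12\ell^3-2\ell^2-4\ell-4 .
\label{pa}
\end{equation}

To this accuracy the chain equals $-2b^{-3}\int_{y_0}^\infty\rho^2[\sigma-h(1+\ell/2)]^2dy$. The required integrals are $\int_0^\infty\rho^2\sigma^2=4\zeta_2-2\zeta_3$, $\int_0^h\rho^2\sigma^2\simeq h(\ell^2+4\ell+5)$, $\int_h^\infty\rho^2\simeq1/h$, and
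\begin{equation}
\int_h^\infty\rho^2\sigma\simeq\ell+1+\int_h^\infty q\,\Theta,\qquad
\int_h^\infty q\,\Theta\simeq\tfrac12\ell^2-2\zeta_2 .
\label{qth}
\end{equation}
Hence
\begin{equation}
-2\int d_1^2s^2\to\ell^3+\tfrac{11}2\ell^2+12\ell+12-4\zeta_2\ell-56\zeta_2+24\zeta_3 .
\label{pb}
\end{equation}
The last term of (\ref{e3}) is dominated by $\omega_i\sim h$, where $d=1/(\omega+h)$. With $\omega_1+\omega_2=hp$, it contributes
\begin{equation}
-\frac16\int_0^\infty dp\,\frac{2\ln^2(1+p)}{p(p+2)}=-\frac7{12}\zeta_3 .
\label{pc}
\end{equation}

The two remaining pieces of (\ref{e3}) involve the same function,
\[
R(y)=\int_0^\infty\!dp\int_0^\infty\!dp'\,\rho(y+p)\rho(y+p')\rho(y+p+p'),
\]
which behaves as $\zeta_2/y$ for $y\to0$. In the sextic term we single out the largest of the three frequencies, and in the four-line term the smallest of the four. Their sum is
\begin{equation}
\frac1{b^2}\int_{y_0}^\infty\!(y-y_0)R\,dy-\frac2{b^3}\int_{y_0}^\infty\!\Big(y-\frac{y_0}2\Big)^2\rho R\,dy
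\to\frac{\zeta_2}2+\int_h^\infty\!\Big(4y-13+\frac{14}{1+y}\Big)R\,dy .
\label{pd}
\end{equation}
To find $R$, write $\rho=1/y-1/(1+y)$ and use
\[
\int_0^\infty\!\!\int_0^\infty\!\frac{dp\,dp'}{(p+a_1)(p'+a_2)(p+p'+a_3)}
=\frac{\Li(1-a_3/a_1)+\Li(1-a_3/a_2)+\zeta_2+\frac12\ln^2(a_1/a_2)}{a_1+a_2-a_3}.
\]
Let $P=\Li[1/(1+y)]$ and $\tilde P=\Li(-1/y)=-P-q^2/2$. Then
\[
R=\frac{f_0}y-\frac{f_1}{y+1}+\frac{f_2}{y+2}-\frac{f_3}{y-1},
\]
with $f_0=3\zeta_2-2P$, $f_1=3\zeta_2-2\tilde P$, $f_2=\zeta_2+2P$, and $f_3=\zeta_2+2\tilde P$. The integrand on the right of (\ref{pd}) becomes
\[
\frac{f_0}y-\frac{35f_2}{y+2}+\frac{2f_3}{y-1}+\frac{30\zeta_2+56P-20\tilde P}{1+y}-\frac{14f_1}{(1+y)^2}.
\]
Each term is a standard dilogarithmic integral. With an upper limit $M\to\infty$,
\begin{gather*}
\int_h^M\!\frac{f_0}y=3\zeta_2\ln M+\zeta_2\ell+2\zeta_3,\qquad
\int_0^M\!\frac{f_2}{y+2}=\zeta_2\ln\frac M8+\frac{13}4\zeta_3,\qquad
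\int_0^M\!\frac{f_3}{y-1}=\zeta_2\ln M+3\zeta_3,\\
\int_0^\infty\!\frac P{1+y}=\zeta_3,\qquad
\int_0^\infty\!\frac{\tilde P}{1+y}=-2\zeta_3,\qquad
\int_0^\infty\!\frac{f_1}{(1+y)^2}=5\zeta_2 .
\end{gather*}
Thus (\ref{pd}) equals $\zeta_2\ell+105\zeta_2\ln2-\frac{39}4\zeta_3-\frac{139}2\zeta_2$. Adding the three-loop terms in (\ref{pa}), (\ref{pb}), and (\ref{pc}), we obtain
\[
e_3\to\tfrac12\ell^3+\tfrac72\ell^2+8\ell+8-3\zeta_2\ell+c,\qquad
c=105\zeta_2\ln2+\tfrac{89}3\zeta_3-\tfrac{251}2\zeta_2 .
\]
The derivative $\partial_h$ acts on these coefficients as $1-\partial_\ell$. The three-loop result is therefore
\begin{equation}
gm^2=g-2\ell+\frac{8\zeta_2-2\ell}g-\frac{2\ell^2+2\ell+2\zeta_2\ell+6\zeta_2+2c}{g^2}+{\cal O}(g^{-3}).
\label{mag}
\end{equation}

On the other hand, (\ref{lz1}) gives $\sqrt g\,m=\int d(\sqrt r)\,(1+e^Y)^{-1/2}$ with $Y=r-\ln r-2\ln(H/E^*)$. For $H\gg E^*$, an integration by parts turns this into the average of $\sqrt r$ over the distribution $-d(1+e^Y)^{-1/2}$. For this distribution $\langle e^{kY}\rangle=\Gamma(1+k)\Gamma(\frac12-k)/\Gamma(\frac12)$, so its first three cumulants are $2\ln2$, $4\zeta_2$, and $12\zeta_3$. Expansion about the mean yields
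\[
gm^2=G-\frac{\zeta_2}G+\frac{\frac32\zeta_3-4\zeta_2}{G^2}+{\cal O}(G^{-3}),\qquad G-\ln G=2\ln\frac{2H}{E^*}.
\]
By (\ref{estar}), $2\ln(2H/E^*)=g-\ln g-2\ell+2A_1/g+2A_2/g^2+\dots$, and so
\[
gm^2=g-2\ell+\frac{2A_1-\zeta_2-2\ell}g
+\frac{2A_2+2A_1-4\zeta_2+\frac32\zeta_3-2\ell^2-2\ell-2\zeta_2\ell}{g^2}+\dots
\]
All logarithms agree with (\ref{mag}), including the term $\zeta_2\ell/g^2$. This is a three-loop test of (\ref{lz1}) with no adjustable parameter. The constants reproduce the known value\cite{luk04} $A_1=3\pi^2/4$ and give
\begin{equation}
A_2=20\pi^2-\frac{35}2\pi^2\ln2-\frac{365}{12}\zeta(3)=41.11\ldots
\label{a2}
\end{equation}

We next set $H=0$ and calculate $Z_1/Z_0$ for large $g$ at fixed $\epsilon$. For $k=1$, the minima of $S_t$ are\cite{kor87,fei02} $\varphi=\xi(x)+{\rm const}$, where
\[
e^{i\xi}=\frac{e^{ix}-z}{1-\bar ze^{ix}},\qquad t=|z|^2<1,\qquad
w\equiv\frac{d\xi}{dx}=\frac{|1+\bar ze^{i\xi}|^2}{1-t}.
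\]
We write $\varphi=\xi+\eta$, expand $\eta=\sum_n\eta_ne^{in\xi}$ in the variable $\xi$, and fix $z$ by the condition $\eta_1=0$. This makes $z$ the conformal barycenter\cite{dou86} of $d\varphi$. With this choice the Jacobian and both parts of the action take a simple form.

A shift $dz$ changes $\xi$ by $\delta\xi=\chi e^{i\xi}+\bar\chi e^{-i\xi}+{\rm const}$, with $|\chi|=|dz|/(1-t)$. At fixed $\varphi$ we have $\delta\eta=-(1+\partial_\xi\eta)\delta\xi$, so that $\delta\eta_1=-\chi-2i\eta_2\bar\chi$ at $\eta_1=0$. The Faddeev-Popov Jacobian is thus exactly $(1-4|\eta_2|^2)/(1-t)^2$.

The charging action is $\epsilon\int(d\xi/2\pi)\,w\,(1+\partial_\xi\eta)^2$. Since $w$ contains only the harmonics $0,\pm1$, the term linear in $\eta$ vanishes. Hence $S_0[\varphi]=\epsilon w_0+S_0[\eta]$ with $w_0=(1+t)/(1-t)$.

Finally, $J\,dx\,dx'$ is invariant under $x\to\xi$. With $e^{i\eta}=\sum_nv_ne^{in\xi}$ this gives
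\[
S_t[\varphi]=\frac g2\sum_n|n+1||v_n|^2=\frac g2+S_t[\eta]-gX,\qquad X=\sum_{n<0}|v_n|^2 .
\]
At fixed $z$, the passage from $\varphi$ to $\eta$ is a shift of the integration variable. Therefore
\begin{equation}
\frac{Z_1}{Z_0}=e^{-g/2}\int\frac{d^2z}{(1-t)^2}\,e^{-\epsilon w_0}
\big\langle\delta^2(\eta_1)\,(1-4|\eta_2|^2)\,e^{gX}\big\rangle_{k=0},
\label{exact}
\end{equation}
where $\eta$ is distributed as the phase in the sector $k=0$. In the Gaussian approximation, its Fourier components with respect to $x$ have variances $d_n/g$, where now
\[
d_n=\frac1n-\frac1{n+N},\qquad N=\frac g{2\epsilon}.
\]
We put $\lambda=\ln N+\gamma$ and $\Lambda=\lambda+\ln(1-t)$, and take $z$ real by rotational symmetry. Corrections of order $1/g$ arise from the $1/N$ term of the Gaussian average and from the two-loop graphs.

For the Gaussian average, $X$ is replaced by $X_2=\sum_{n>0}|\eta_n|^2$. The function $\eta_+=\sum_{n>0}\eta_ne^{in\xi}$ is the part of $\eta$ that is analytic in the unit disk and vanishes at $z$. In the $x$ basis, $X_2$ therefore has the matrix $K_{nm}=z^{|n-m|}-z^{n+m}$ with $n,m\ge1$. The covariance $B_{nm}=g\langle\eta_n\bar\eta_m\rangle$ satisfies ${\rm Tr}B^j={\rm Tr}(dK)^j$. In particular,
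\[
{\rm Tr}B=\sum_nd_n(1-t^n),\qquad
{\rm Tr}B^2=\sum_nd_n^2(K^2)_{nn}-\frac12\sum_{n,m}(d_n-d_m)^2K_{nm}^2 .
\]
Here $(K^2)_{nn}=w_0-t^n(2n+w_0)$ and $\sum_nd_n^2\simeq\zeta_2+(1-2\lambda)/N$. The double sum has no $1/N$ term. Thus, through order $1/N$,
\[
{\rm Tr}B=\Lambda+\frac{w_0}{2N},\qquad {\rm Tr}B^2=\zeta_2+\frac{w_0(3-2\Lambda)-2}N .
\]

In the $\xi$ basis, $B^{-1}$ is ${\rm diag}(n)$ plus a tridiagonal matrix of order $1/N$ with diagonal $w_0n^2/N$. Hence $B_{11}=1-w_0/N$ to this order, and the constraint $\eta_1=0$ simply removes the first row and column of $B$. Call the remaining matrix $B'$. For $j\ge3$, first order perturbation theory gives the convergent result ${\rm Tr}B'^j=\zeta_j-1-j(w_0/N)(\zeta_{j-1}-1)$. Using $\sum_{j\ge2}(\zeta_j-1)=1$ and $\sum_{j\ge2}(\zeta_j-1)/j=1-\gamma$, we find
\begin{equation}
\langle\delta^2(\eta_1)e^{gX_2}\rangle_{\rm Gauss}
=\frac g{\pi B_{11}}\exp\sum_{j\ge1}\frac{{\rm Tr}B'^j}j
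=\frac{gN(1-t)}\pi\Big[1+\frac{w_0(4-\Lambda)-1}N+{\cal O}(N^{-2})\Big].
\label{one}
\end{equation}

The cubic and quartic parts of $X$ are $X_3=-{\rm Im}\int\eta_+^2\bar\eta_+$ and $X_4=-\frac1{48}\iint[\eta(\xi)-\eta(\xi')]^4$. Integrals over the circle now carry the measure $d\xi/2\pi$. The relative two-loop correction to (\ref{one}) is
\begin{equation}
-4\langle|\eta_2|^2\rangle+g\langle X_4\rangle+\frac{g^2}2\langle X_3^2\rangle+\frac g4\iint J\,(F_1^2-F_0^2).
\label{two}
\end{equation}
These averages are Gaussian and include the weight $\delta^2(\eta_1)e^{gX_2}$, so that $g\langle|\eta_n|^2\rangle=1/(n-1)$ for $2\le n\ll N$. The functions $F_1$ and $F_0$ are half the variance of $\eta(\xi)-\eta(\xi')$ with and without this weight. The last term of (\ref{two}) is the quartic vertex of $S_t[\eta]$, minus its value in $Z_0$.

Let $f=\ln w$. Its mean is $-\ln(1-t)$, and its $n$th Fourier coefficient has squared modulus $t^{|n|}/n^2$. For large $N$,
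\begin{gather*}
\frac g2F_0=\lambda+\ln\Big|2\sin\frac{x-x'}2\Big|=\lambda-\frac{f(\xi)+f(\xi')}2+\ln\Big|2\sin\frac{\xi-\xi'}2\Big|,\\
\frac g2F_1=\lambda-\frac{f(\xi)+f(\xi')}2-\sum_{n\ge2}\frac{\cos n(\xi-\xi')}{n-1},
\qquad g\langle|\eta_+(\xi)|^2\rangle=\lambda-f(\xi).
\end{gather*}
The first term of (\ref{two}) is $-4/g$. The second is
\[
-\frac g4\iint F_1^2=-\frac1g\Big[\Lambda^2+\Li(t)+\frac{\zeta_2}2\Big].
\]
In the third term the two vertices are joined either by three lines or by one, which gives
\[
\frac1g\Big[\sum_{j,k\ge1}\frac1{jk(j+k+1)}+\sum_{n\ge2}\frac{t^n}{n^2(n-1)}\cdot2\Big]\cdot\frac12
=\frac1g\big[1+2t+(1-t)\ln(1-t)-\Li(t)\big].
\]
We used that the double sum equals $\int_0^1\ln^2(1-r)\,dr=2$.

For the last term, write $\frac g2(F_1-F_0)=\Delta(\xi-\xi')$ with $\Delta(\xi)=\sum_n\Delta_n(1-\cos n\xi)$. For large $N$, $\Delta_1=-1$ and $\Delta_n=1/[n(n-1)]$ for $n\ge2$. The term equals $(\int J\Delta^2+2I)/g$, where $I=\frac{g^2}4\iint JF_0(F_1-F_0)$. We use the identity
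\[
\int J\sum_na_n(1-\cos n\xi)\sum_mb_m(1-\cos m\xi)=\sum_{j\ge0}\Big(\sum_{n>j}a_n\Big)\Big(\sum_{m>j}b_m\Big),
\]
which gives $\int J\Delta^2=\zeta_2$.

Unlike the other terms, $I$ receives a nontrivial contribution from $n\sim N$. Consider first $z=0$. The term $j=0$ vanishes, and for $1\le j\ll N$ the summand is $(\lambda-H_j)/j$, where $H_j$ is the harmonic number. For $j=Ny\gg1$ one has $\Delta_j\simeq d_j^2$, and the summand is $q\Theta/N$. Splitting the sum at $1\ll M\ll N$ and using (\ref{qth}), we get
\[
I(0)=\Big[\lambda H_M-\frac{H_M^2+\zeta_2}2\Big]+\Big[\frac{(\lambda-H_M)^2}2-2\zeta_2\Big]
=\frac{\lambda^2}2-\frac52\zeta_2 .
\]

For general $z$ we have $K_{nn}\to1$, so the weight changes the variance of a high $x$ harmonic by $d_n^2[1+{\cal O}(1/n)]/g$. The leading term is independent of $z$. The difference $I(z)-I(0)$ is therefore convergent and can be evaluated with the large $N$ forms above. In both integrals we exclude the same small region $|x-x'|<x_0$, that is, $|\xi-\xi'|<x_0w$. On $(0,2\pi)$ one has $J\Delta=\partial_\xi[(\pi-\xi)\ln(2\sin\frac\xi2)]$. Integration over $\xi-\xi'$ then leaves
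\[
\int\Big[-(\lambda-f)(\ln x_0+f)-\tfrac12(\ln x_0+f)^2\Big]+{\rm const}.
\]
It follows that $I(z)-I(0)=\int(f^2/2-\lambda f)$, or $I(z)=\frac12\Lambda^2+\Li(t)-\frac52\zeta_2$.

In the sum (\ref{two}), both $\Lambda^2$ and $\Li(t)$ cancel. With (\ref{exact}) and (\ref{one}) we arrive at
\[
\frac{Z_1}{Z_0}=gNe^{-g/2}\int_0^1\frac{dt\,e^{-\epsilon w_0}}{1-t}
\Big\{1+\frac1g\Big[-\frac{3\pi^2}4-3+2t+(1-t)\ln(1-t)+2\epsilon\big(w_0(4-\Lambda)-1\big)\Big]+\dots\Big\}.
\]
Substitute $y=1/(1-t)$ and integrate the term $(2+\ln y)/y^2$ by parts. The integrals containing $(\ln y)/y$ cancel, and the result is
\begin{equation}
\frac{Z_1}{Z_0}=\frac{g^2\beta E_c}{2\pi^2}e^{-g/2}
\Big\{e^\epsilon E_1(2\epsilon)\Big[1+\frac{1-3\pi^2/4+2\epsilon(\lambda-2)}g\Big]
+\frac{5-2\lambda}g\,e^{-\epsilon}+{\cal O}(g^{-2})\Big\}.
\label{z1}
\end{equation}
Here $E_1(s)=\int_1^\infty e^{-sy}dy/y$ and $\lambda=\ln(g\beta E_c/2\pi^2)+\gamma$. For $Z_1\ll Z_0$, Eq.~(\ref{z1}) determines the amplitude of the Coulomb oscillations and gives $E_c^*=4\pi^2Z_1/\beta Z_0$. Its leading term is the known Gaussian result\cite{wan96,fei02,bel03}.

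The $1/g$ term in the braces contains no $\ln^2(\beta E_c)$. It thus disagrees with the two-loop correction of Ref.~\onlinecite{bel03}, on which the estimate $g^4e^{-g/2}$ was based. An independent check is available at large $\epsilon$, where one can expand about $\varphi=x$ without any collective coordinate. The variances are then $D_n/g$ with $D_n=1/(n-1+n^2/N)$. The Gaussian factor\cite{wan96} is $\prod_nD_n/d_n\simeq N^2[1+(3-\lambda)/N]$. The two-loop graphs without $D_1$ are the last three terms of (\ref{two}) at $t=0$, and they sum to $(1-3\pi^2/4)/g$. Those containing $D_1=N$ add
\[
\frac1g\Big[\frac{N^2}2(D_2-1)+N\sum_{n\ge2}D_nD_{n+1}\Big]\simeq\frac{5-2\lambda-N}g .
\]
Hence
\[
\ln\frac{Z_1}{Z_0}\simeq-\frac g2-\epsilon+2\ln N-\frac1{2\epsilon}+\frac{3-\lambda}N+\frac{6-2\lambda-3\pi^2/4}g ,
\]
which coincides with the large $\epsilon$ expansion of (\ref{z1}).

It remains to extract $L$ from the range $E^*\ll1/\beta\ll E_c$, where (\ref{lz2}) and (\ref{z1}) overlap. Let $G_T$ be the large root of $G_T-2\ln G_T=-2\ln\kappa$, and put $y=\ln G_T+r/G_T$ in (\ref{lz2}). For $\kappa\to0$ the differential equation becomes $\partial_r^2\Psi=e^r[1+{\cal O}(r^2/G_T)]\Psi$. To leading order $\Psi_+\propto K_0(2e^{r/2})$, which behaves as $-r/2-\gamma$ for large negative $r$. To the left of the potential wall we therefore have
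\[
\Psi_+\propto y_*-y,\qquad y_*=\ln G_T-2\gamma/G_T+{\cal O}(G_T^{-2}).
\]
In the same region $\Psi_-\simeq1+y\kappa\cos\theta$, so the Wronskian is proportional to $1+y_*\kappa\cos\theta$. The coefficient of $\cos\theta$ in (\ref{lz2}) gives
\[
2Z_1/Z_0=\kappa\,[L+2\ln\kappa+\ln2+3\gamma+y_*].
\]
By (\ref{estar}), $G_T=g-2\ln N+{\cal O}(1/g)$, and thus $y_*=\ln g-2\lambda/g+{\cal O}(g^{-2})$. The scaling form then reads
\[
\frac{Z_1}{\kappa Z_0}=-\ln2\epsilon-\gamma-\frac{\lambda+A_1}g+\frac12\big[L-g+5\ln g+5\gamma+\ln2\big]+{\cal O}(g^{-2}).
\]
The direct result (\ref{z1}), for $\epsilon\to0$, is
\[
\frac{Z_1}{\kappa Z_0}=-\ln2\epsilon-\gamma-\frac\lambda g+\frac{5-\ln g-2\gamma}g+{\cal O}(g^{-2}).
\]
The two expressions have the same temperature dependence. This is a second test of the scaling solution: the constant $3\pi^2/4$ in (\ref{z1}) was calculated independently of $A_1$, and the term $\lambda/g$ independently of $y_*$. Equating the remaining constants gives
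\begin{equation}
L=g-5\ln g-5\gamma-\ln2+\frac{\frac32\pi^2+10-4\gamma-2\ln g}g+{\cal O}(g^{-2}).
\label{ell}
\end{equation}

Inserting (\ref{estar}) and (\ref{ell}) into (\ref{lz3}), we obtain the effective charging energy at zero temperature,
\begin{equation}
\frac{E_c^*}{E_c}=g^2\exp\Big(-\frac g2-\frac{3\pi^2}{4g}-\frac{A_2}{g^2}\Big)
\Big[g-5\ln g-5\gamma-\ln2+\frac{\frac32\pi^2+10-4\gamma-2\ln g}g+{\cal O}(g^{-2})\Big],
\label{main}
\end{equation}
with $A_2$ given by (\ref{a2}). This is our main result. It agrees with (\ref{old}) to the order known there and fixes all terms of relative order $(\ln g)/g^2$ and $1/g^2$. Compared with (\ref{old}), it raises $E_c^*$ by about $11\%$ at $g=25$ and $5\%$ at $g=30$. Since $E^*$ and $L$ are the only nonuniversal parameters in (\ref{lz2}), the improvement carries over to all gate charges and all temperatures of the scaling regime.

To summarize, we have carried the semiclassical expansion of the single electron box to three loops about the trivial path and to two loops about a phase slip, keeping the charging term throughout. The results (\ref{mag}) and (\ref{z1}) do not assume integrability, and each provides a new test of the proposed scaling solution. Given that solution, they determine the zero temperature charging energy with a relative error of order $g^{-3}$, up to logarithms. The expansion is asymptotic and omits contributions of order $e^{-g}$, so it does not by itself join the weak tunneling series at intermediate conductance. A comparison with Monte Carlo data extrapolated to zero time step remains to be made.

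\begin{thebibliography}{99}
\bibitem{gra92} {\it Single Charge Tunneling}, edited by H. Grabert and M. H. Devoret (Plenum, New York, 1992).
\bibitem{laf91} P. Lafarge, H. Pothier, E. R. Williams, D. Esteve, C. Urbina, and M. H. Devoret, Z. Phys. B {\bf 85}, 327 (1991).
\bibitem{goe98} G. G\"oppert, H. Grabert, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. Lett. {\bf 81}, 2324 (1998).
\bibitem{pan91} S. V. Panyukov and A. D. Zaikin, Phys. Rev. Lett. {\bf 67}, 3168 (1991).
\bibitem{wan96} X. Wang and H. Grabert, Phys. Rev. B {\bf 53}, 12621 (1996); cond-mat/9512022.
\bibitem{hof97} W. Hofstetter and W. Zwerger, Phys. Rev. Lett. {\bf 78}, 3737 (1997); J. K\"onig and H. Schoeller, {\it ibid.} {\bf 81}, 3511 (1998).
\bibitem{bel03} I. S. Beloborodov, A. V. Andreev, and A. I. Larkin, Phys. Rev. B {\bf 68}, 024204 (2003).
\bibitem{luk04} S. L. Lukyanov and A. B. Zamolodchikov, J. Stat. Mech. P05003 (2004); hep-th/0306188. Their $g_0$ is $1/g$.
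\bibitem{luk07} S. L. Lukyanov, {\it Notes on parafermionic QFT's with boundary interaction}, hep-th/0606155.
\bibitem{luk06} S. L. Lukyanov and P. Werner, J. Stat. Mech. P11002 (2006); cond-mat/0606453, Eqs.~(7)--(19), (23), (24), and (A21). Their $\alpha$ is $g/2\pi^2$.
\bibitem{amb82} V. Ambegaokar, U. Eckern, and G. Sch\"on, Phys. Rev. Lett. {\bf 48}, 1745 (1982).
\bibitem{kor87} S. E. Korshunov, JETP Lett. {\bf 45}, 434 (1987).
\bibitem{fei02} M. V. Feigel'man, A. Kamenev, A. I. Larkin, and M. A. Skvortsov, Phys. Rev. B {\bf 66}, 054502 (2002).
\bibitem{dou86} A. Douady and C. J. Earle, Acta Math. {\bf 157}, 23 (1986).
\end{thebibliography}
\end{document}
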